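# Size-independent bounds on non-ergodic effects in the Coulomb glass: specific heat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Coulomb glass reaches its equilibrium specific heat, to a given accuracy, within a time which does not grow with the size of the sample. The interaction is the unscreened $1/r$ law, and neither temperature nor disorder needs to be large. For a sample in contact with a particle reservoir, the excess free energy per site is at most of order $(T\ln t)^{-1/(d-1)}$ for every realization of the disorder, and this exponent is optimal. For the isolated three-dimensional lattice model, where only hops occur, we bound the deviation of the entropy per site from equilibrium by an inverse power of $T\ln t$. Both results yield bounds on the non-ergodicity quotient measured in a temperature step.

## I. Introduction

Localized electrons with Coulomb interaction have a large number of metastable states. At low temperature, a measured specific heat therefore depends on the duration $\tau_{\rm m}$ of the measurement. It is not obvious whether the missing part is recovered in a macroscopic sample, because energy barriers could grow with its size.

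This question has been approached mainly by simulation. Díaz-Sánchez, Möbius, Ortuño, Neklioudov, and Schreiber [1] grouped the low-energy states of samples with up to 1000 sites into dynamically connected clusters. The quotient $q$ of measured and equilibrium specific heat approached 1 only at extremely long times, and appeared to be size independent above about 500 sites. Díaz-Sánchez and Pérez-Garrido [2] fitted this approach by a stretched exponential. Other simulations gave power-law [3], logarithmic [4], or stretched exponential [5] energy relaxation. Mean-field rate equations were studied in Refs. [6,7]. Huse and Fisher [8] argued heuristically that residual energies of disordered systems decay as inverse powers of $\ln t$.

The rigorous results closest to ours concern other systems. For translation-invariant finite-range spin models, Holley [9] used the decrease of the free energy to prove the approach to Gibbs states, without a rate. For finite-range interactions, relaxation times are at most exponential in the surface of the sample [10], and the relative entropy factorizes over blocks if a spatial mixing condition holds [11]. Size-independent relaxation rates are known for continuum Coulomb gases with mean-field scaling of the coupling [12]. We know of no size-independent bound for the Coulomb glass.

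Here we derive such bounds from the full many-particle master equation. Section II specifies the models. In Sec. III, we reduce the distance from equilibrium to contributions of finite blocks, and Sec. IV bounds the relaxation time of a block. Section V combines these results, first for samples with a reservoir, then for isolated ones. Section VI treats the specific heat, and Sec. VII summarizes what is and is not proved.

## II. Models

We consider $N$ sites ${\bf x}_i$ in $d=2$ or 3 dimensions with distances $r_{ij}\ge 1/2$. A chain is a special case of $d=2$. The Hamiltonian is

$$H(n)=\sum_i\epsilon_i n_i+\sum_{i<j}\frac{(n_i-K)(n_j-K)}{r_{ij}},\qquad n_i\in\{0,1\},\tag{1}$$

with open boundaries. The single-particle energies are $e_i=\epsilon_i+\sum_{j\ne i}(n_j-K)/r_{ij}$. Arbitrary $\epsilon_i$ can absorb the potential of acceptors and the chemical potential, so Eq. (1) contains all three models of Ref. [1].

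The distribution $P_t$ obeys a master equation with detailed balance for the Gibbs distribution $\pi$ at temperature $T=1/\beta\le1$. We treat two situations.

**(R) Contact with a reservoir.** Positions and $\epsilon_i$ are arbitrary. Each change of a single $n_i$ has a rate of at least $\gamma\min(1,e^{-\beta\Delta E})$, where $\gamma>0$ may be arbitrarily small.

**(I) Isolated sample.** The sites form a cube of edge $M$ in $\mathbb Z^3$, $|\epsilon_i|\le B/2$, and the electron number is fixed at $KN$ with $0<K<1$. Each one-electron hop has a rate of at least

$$w_0\,e^{-2r_{ij}/a}\min(1,e^{-\beta\Delta E}),\tag{2}$$

which is its rate in Ref. [1].

We call these transitions *moves*. Any further transitions obeying detailed balance, such as many-electron hops, are allowed.

Below, $C$ and $c$ are positive constants which may change from line to line. They depend only on $d$ in case (R), and on $B,K,a$ in case (I).

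A distribution $P$ has mean energy $U(P)$, entropy $S(P)$, and free energy $F_T(P)=U(P)-TS(P)$. The equilibrium values are $U(T)$, $S(T)$, $F(T)$. The relative entropy with respect to $\pi$ is $D(P)=\beta[F_T(P)-F(T)]$. With $f=P/\pi$, we assign to each pair of states connected by a move

$$\sigma(n,\tilde n)=\min[\pi(n),\pi(\tilde n)]\,[f(n)-f(\tilde n)]\ln\frac{f(n)}{f(\tilde n)}\ \ge0 .$$

Every transition lowers $D$, so that

$$-\dot D\ge\gamma\sum\sigma\quad{\rm (R)},\qquad -\dot D\ge w_0\sum e^{-2r_{ij}/a}\,\sigma\quad{\rm (I)}.\tag{3}$$

For a set $A$ of sites, let $D_A(P)$ be the mean relative entropy of the conditional distribution in $A$, given the occupations outside $A$. If $P$ and $\tilde P$ have the same distribution outside $A$, the chain rule gives

$$F_T(P)-F_T(\tilde P)\le TD_A(P).\tag{4}$$

Finally, adding $F(T)\le F_T(\pi_{T'})$ and $F(T')\le F_{T'}(P)$ yields, for every temperature $T'$,

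$$(T'-T)\,[S(T')-S(P)]\ge-TD(P).\tag{5}$$

## III. Comparison of states by local rearrangements

Let $n,n'$ be two states, $w=n'-n$, and let $w_A$ be the restriction of $w$ to $A$. Exchanging the two states inside $A$ gives

$$H(n+w_A)+H(n'-w_A)=H(n)+H(n')-X_A,\qquad X_A=\sum_{i\in A,\,j\notin A}\frac{w_iw_j}{r_{ij}}.\tag{6}$$

The disorder has dropped out. A single $X_A$ can be large and negative, but a suitable average cannot. The following is a variant of the Graf–Schenker inequality [13], with balls in place of simplices. Superpositions of balls were used for the Coulomb kernel in Ref. [14].

We regard the sites as points in $\mathbb R^3$, and give the centers of balls of radius $\ell$ the density $3/(4\pi\ell^3)$. The balls containing a given site then have total weight 1. For $r_{ij}=r\le2\ell$, those containing $i$ but not $j$ have weight $3r/(4\ell)-r^3/(16\ell^3)$, and for larger $r$ this weight is 1. Divided by $r$, it is exactly the potential of a uniformly charged ball of radius $2\ell$ and unit charge.

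Fix $L\ge1$, and let $\chi$ be the uniform probability density on a ball of diameter $L$. Since $\chi*\chi$ decreases radially, it is a mixture of uniform balls with radii $2\ell\le L$. We average over $\ell$ with this mixture and denote the resulting integral over balls by $\sum_A\alpha_A$. All these balls have diameter at most $L$, and

$$\sum_A\alpha_AX_A=\sum_{i\ne j}w_iw_jG(r_{ij}),\qquad G=\chi*\frac1r*\chi,\qquad G(0)=\frac{12}{5L}.\tag{7}$$

The kernel $G$ is positive definite. Hence the sum in Eq. (7) is at least $-12N/(5L)$.

The chain rule for entropy gives $S(n_A)\ge\sum_{i\in A}S(n_i|n_1,\dots,n_{i-1})\ge S(n_A|n_{A^c})$. Summation yields Shearer's inequalities [15],

$$\sum_A\alpha_AS(n_A|n_{A^c})\le S(n)\le\sum_A\alpha_AS(n_A).\tag{8}$$

Now draw $n$ from $P$ and, independently, $n'$ from $\pi$. Expanding Eq. (1) gives

$$\sum_A\alpha_A[H(n)-H(n+w_A)]=H(n)-H(n')+\tfrac12\sum_A\alpha_AX_A .$$

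The entropy of $n+w_A$ is $S(n'_A)+S(n_{A^c})$, so Eq. (8) implies

$$\sum_A\alpha_A[S(n+w_A)-S(n)]\ge S(n')-S(n).\tag{9}$$

Applying Eq. (4) to the distribution of $n+w_A$ proves the following.

**Lemma 1.** *In case (R), every $P$ satisfies*

$$D(P)\le\sum_A\alpha_AD_A(P)+\frac{6N}{5TL}.$$

The energy identity also gives a guarantee for local search. A state which is stable against all changes inside balls of diameter $L$ lies within $6/(5L)$ per site of the ground state.

## IV. Relaxation of a finite block

In this section, the system is a block of $m\le CL^d$ sites with diameter at most $L$. Its $\epsilon_i$ are arbitrary, since they include the potential of the surroundings. Put

$$\mathcal E(g)=\sum\min[\pi(n),\pi(\tilde n)]\,[g(n)-g(\tilde n)]^2,$$

where the sum runs over pairs connected by a move.

For finite-range forces, cutting a block costs a surface energy. For the $1/r$ law, a given cut can cost much more, but cheap cuts always exist. To exploit them, we use the exchange of two configurations familiar from the canonical path method [16].

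**Lemma 2.** *In case (R), ${\rm Var}_\pi\,g\le\kappa\,\mathcal E(g)$ for all $g$, with $\kappa\le\exp(CL^{d-1}/T)$.*

*Proof.* For $m=1$ we can take $\kappa=1$. Let $m\ge2$, and let $\kappa'$ be valid for all subsets of at most $3m/4$ sites and all potentials. Denote by $E_Ag$ the conditional mean given the occupations outside $A$. Then $v_A=\langle(g-E_Ag)^2\rangle_\pi\le\kappa'\mathcal E(g)$ for such subsets.

We estimate

$$V=\sum_{n,n'}\pi(n)\pi(n')[g(n)-g(n')]^2=2\,{\rm Var}_\pi\,g .$$

The exchange $(n,n')\mapsto(z,z')=(n+w_A,n'-w_A)$ is a bijection of pairs. By Eq. (6), it multiplies their weight by $e^{\beta X_A}$. Since $E_Ag(n)=E_Ag(z)$, for $b\ge0$ we have

$$\sum_{X_A\ge-b}\pi(n)\pi(n')[g(n)-g(z)]^2\le2v_A+2e^{\beta b}v_A\le4e^{\beta b}v_A.\tag{10}$$

The same bound holds for $g(n')-g(z')$. For $g(z)-g(n')$, it holds with $v_{A^c}$ in place of $v_A$.

Planes in $\mathbb R^3$ divide the block in at most $m^3$ different ways [17]. We let $A$ be the smaller part, put $\Lambda=T\ln(6m^3)$, and distinguish two kinds of pairs.

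(a) *Some cut has $X_A\ge\Lambda$.* We pass from $n$ to $n'$ via $z$ and $z'$. For the outer two steps we use Eq. (10) with $b=0$. In the middle step the weight has grown by at least $6m^3$. Thus these pairs contribute at most

$$3m^3\left[8\kappa'\mathcal E(g)+\frac{V}{6m^3}\right]=24m^3\kappa'\mathcal E(g)+\frac V2 .$$

(b) *All cuts have $X_A<\Lambda$.* We integrate over the planes $\boldsymbol\theta\cdot{\bf x}=s$, with $\boldsymbol\theta$ uniformly distributed on the unit sphere and Lebesgue measure in $s$. The planes separating $i$ from $j$ have measure $r_{ij}/2$ (Crofton's formula). This factor cancels the Coulomb kernel:

$$\int X_A=\frac12\sum_{i<j}w_iw_j=\frac14\Big[\Big(\sum_iw_i\Big)^2-\sum_iw_i^2\Big]\ge-\frac m4.\tag{11}$$

Call a plane balanced if at least $m/4$ sites lie on either side. For given $\boldsymbol\theta$, the balanced planes fill an interval of some length $l(\boldsymbol\theta)$. Its closure contains the projections of at least $(m+1)/2$ sites, and hence of at least $m^2/8$ ordered pairs.

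The probability of $|\boldsymbol\theta\cdot({\bf x}_i-{\bf x}_j)|\le l$ is at most $l/r_{ij}$. Moreover, the minimal distance implies $\sum_j1/r_{ij}\le Cm^{1-1/d}$. By Markov's inequality, $l(\boldsymbol\theta)\le l$ has probability at most $Clm^{-1/d}$. Therefore the balanced planes have measure at least $cm^{1/d}$.

All planes cutting the block have measure at most $L$. By Eq. (11), some balanced cut thus satisfies

$$X_A\ge-b,\qquad b=C(m+\Lambda L)\,m^{-1/d}.$$

We pass from $n$ to $n'$ via $z$. By Eq. (10), these pairs contribute at most $16m^3e^{\beta b}\kappa'\mathcal E(g)$.

Together, (a) and (b) give $\kappa\le40m^3e^{\beta b}\kappa'$. Iteration produces sizes $m_k$ with $m_{k+1}\le3m_k/4$, and

$$\ln\kappa\le C\sum_k\Big[\beta m_k^{1-1/d}+(1+Lm_k^{-1/d})\ln(6m_k^3)\Big]\le C(\beta L^{d-1}+L).\qquad\square$$

Next we pass from the variance to the relative entropy. Some care is needed because the external potential is unbounded.

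**Lemma 3.** *Every distribution $P$ on the block satisfies*

$$D(P)\le\Theta\sum\sigma+1/L,$$

*where $\Theta=\exp(CL^{d-1}/T)$ in case (R), and $\Theta=\exp(CL^5/T)$ in case (I) at any fixed electron number.*

*Proof.* Write $H=H_1+H_2$, where $H_1$ is affine in $n$ and $H_2=\sum_{i<j}n_in_j/r_{ij}$. Then $0\le H_2\le u=CL^{2d-1}$. Any $n$ can be turned into a fixed minimizer $n^*$ of $H_1$ by at most $m$ moves on disjoint sites, none of which raises $H_1$.

Along this path, $H\le H(n)+u$. In case (I), the Cauchy–Schwarz inequality therefore gives

$${\rm Var}_\pi\,g\le\langle[g-g(n^*)]^2\rangle_\pi\le m2^me^{\beta u}\mathcal E(g).$$

So we can take $\kappa=\exp(CL^5/T)$ there. In case (R) we use Lemma 2.

Let $T\Delta(n)\ge0$ be the largest energy gain by one move from $n$, or zero if no move gains energy. Each move of the path can be made directly from $n$. Hence $H_1(n)-H_1(n^*)\le m(T\Delta+u)$, and

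$$\ln f(n)\le-\ln\pi(n)\le m\,[\Delta(n)+1+2\beta u].$$

Choose $\Delta_0=1+2\beta u+C\ln(2L)\ge2$ so that $2m^3\Delta e^{-\Delta/2}\le1/L$ for all $\Delta\ge\Delta_0$. We split $D=\sum_n\pi(f\ln f-f+1)$ into two parts.

For states with $\ln f\le2m\Delta_0$, we use the elementary inequality $f\ln f-f+1\le(2+\ln_+f)(\sqrt f-1)^2$, together with

$$\langle(\sqrt f-1)^2\rangle_\pi\le2\,{\rm Var}_\pi\sqrt f,\qquad \mathcal E(\sqrt f)\le\tfrac14\sum\sigma .$$

These states contribute at most $(1+m\Delta_0)\kappa\sum\sigma$.

Every other state has $\Delta=\Delta(n)>\Delta_0$ and contributes at most $2m\Delta P(n)$. If $\tilde n$ results from its best move, then

$$\sigma(n,\tilde n)=[P(n)-P(\tilde n)e^{-\Delta}]\,\Big[\ln\frac{P(n)}{P(\tilde n)}+\Delta\Big].$$

Distinguishing whether or not $P(n)\ge P(\tilde n)e^{-\Delta/2}$, we find

$$\Delta P(n)\le4\sigma(n,\tilde n)+P(\tilde n)\Delta e^{-\Delta/2}.$$

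Each $\tilde n$ occurs at most $m^2$ times. So these states contribute at most $8m\sum\sigma+1/L$. $\square$

Averaging over the outside occupations, Lemma 3 bounds $D_A$ for a block $A$ of a large sample. The sum then runs over the moves within $A$.

## V. Influence of the duration of measurement

### A. Contact with a reservoir

Let $x(t)=TD(P_t)/N$ be the excess free energy per site. The balls which contain any site have total weight at most $N$. Thus Lemmas 1 and 3 give

$$D\le\Theta\sum\sigma+\frac NL+\frac{6N}{5TL}.$$

Inserting this into Eq. (3) and integrating, we obtain

$$x(t)\le\frac{11}{5L}+x(0)\,e^{-\gamma t/\Theta}.\tag{12}$$

The choice of $L$ with $\Theta=\sqrt{\gamma t}$ proves our first result.

**Theorem 1.** *In case (R), for every sample, every initial distribution, and $T\ln\gamma t\ge C$,*

$$x(t)\le C\,(T\ln\gamma t)^{-1/(d-1)}+x(0)\,e^{-\sqrt{\gamma t}}.$$

### B. Optimality of the exponent

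We now show that metastable samples saturate this bound. Take the reservoir transitions with equality in (R), the hops (2) with $w_0\le\gamma$, and no other transitions.

**Theorem 2.** *Let $T$ be sufficiently small and $C/T\le\ln\gamma t\le e^{c/T}$. Then there are a lattice sample and an initial state with $x(0)\le C$ and $x(t)\ge c\,(T\ln\gamma t)^{-1/(d-1)}$.*

*Proof.* From $1/r=2\pi^{-1/2}\int_0^\infty e^{-s^2r^2}ds$, the Fourier transform of the lattice interaction is

$$\hat V({\bf k})=\frac2{\sqrt\pi}\int_0^\infty\Big[\prod_{\mu=1}^d\vartheta_s(k_\mu)-1\Big]ds,\qquad\vartheta_s(k)=\sum_{j\in\mathbb Z}e^{-s^2j^2}\cos kj .$$

It is integrable, and smooth except at ${\bf k}=0$. Jacobi's triple product writes $\vartheta_s$ as a product of positive factors which increase linearly with $\cos k$. Hence, with ${\bf k}^*=(\pi,\dots,\pi)$ and some $J>0$,

$$\hat V({\bf k})-\hat V({\bf k}^*)\ge4J\sum_\mu(1+\cos k_\mu).$$

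Outside a neighborhood of ${\bf k}=0$, the reverse inequality holds with another constant.

Take a cube of edge $M$. Describe a state by the set $Y$ of sites where it differs from a checkerboard, and let $w$ be the difference from the checkerboard. Since $w_i^2$ is affine in $n_i$, we can choose the $\epsilon_i$ such that, up to a constant,

$$H(Y)=\frac12\int[\hat V({\bf k})-\hat V({\bf k}^*)]\,|\hat w({\bf k})|^2\frac{d^dk}{(2\pi)^d}-h|Y|\ \ge\ J|\partial Y|-h|Y| .$$

Here $\partial Y$ is the set of bonds of $\mathbb Z^d$ leaving $Y$.

For the full cube, $\hat w$ is bounded near ${\bf k}=0$, so its energy is at most $C_1M^{d-1}-hM^d$. We put $h=(C_1+1)/M$, which makes this at most $-M^{d-1}$.

Let $\mathcal A$ be the set of states with $|Y|\le v=(J/2h)^d$. Since $|\partial Y|\ge|Y|^{1-1/d}$, we have $H\ge J|\partial Y|/2$ on $\mathcal A$. A set is determined by its boundary. So, for $M\le e^{\beta J/4}$,

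$$\sum_Ye^{-\beta J|\partial Y|/4}\le(1+e^{-\beta J/4})^{2dN}\le e^{2dM^{d-1}}.$$

For large $\beta$ and $M$, it follows that

$$\pi(\mathcal A)\le e^{-\beta M^{d-1}/2},\qquad \frac{\pi(v-2<|Y|\le v)}{\pi(Y=\emptyset)}\le e^{-c_1\beta M^{d-1}}.$$

We start from $Y=\emptyset$, for which $x(0)\le h+T\ln2$. The maximum of $P_t/\pi$ cannot increase, a move changes $|Y|$ by at most 2, and the total rate out of a state is at most $\gamma N^2$. Hence $\mathcal A$ is left before time $t$ with probability at most $\gamma tN^2e^{-c_1\beta M^{d-1}}$.

Take the smallest $M$ with $c_1M^{d-1}\ge2T\ln\gamma t$. In the stated range of $t$, it is large and obeys $M\le e^{\beta J/4}$. Then $P_t(\mathcal A)\ge1/2$, and

$$D(P_t)\ge-\tfrac12\ln\pi(\mathcal A)-\ln2\ge\beta M^{d-1}/8 .$$

Thus $x(t)\ge1/(8M)$. $\square$

### C. Isolated sample

Without a reservoir, a macroscopic space charge can decay only by transport across the sample. We therefore do not try to bound the free energy. Instead we prove an analogue of Eq. (5), which controls the entropy. As in Ref. [18], we use the time average

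$$\bar P=\frac1{\tau_{\rm m}}\int_0^{\tau_{\rm m}}P_t\,dt .$$

**Theorem 3.** *In case (I), let $P_0$ be the Gibbs distribution at any temperature $T_0\le\infty$, and let $w_0\tau_{\rm m}>1$. Then, for all $N$ and all $T'\le2$,*

$$(T'-T)\,[S(T')-S(\bar P)]\ge-CN\,(T\ln w_0\tau_{\rm m})^{-1/75}.$$

*Proof.* We exchange small blocks between $\bar P$ and $\pi_{T'}$, and deposit the excess charge in a much larger window.

*Step 1: Preliminary bounds.* Spread each charge $\rho_i=n_i-K$ uniformly over a ball of radius 1/2, and let $\Phi$ be the resulting potential. By Newton's theorem, $e_i$ is the mean of $\Phi$ over ball $i$ up to $O(1)$, and

$$\frac1{8\pi}\int|\nabla\Phi|^2=H+O(N).$$

We have $U(T_0)\le U(\infty)\le BN/2$, and $F_T(\bar P)\le F_T(P_0)$. Thus $\int|\nabla\Phi|^2$ has mean at most $CN$ under both $\bar P$ and $\pi_{T'}$. Also $TD(P_0)\le CN$.

Since $\sigma$ is convex in $P$, Eq. (3) gives

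$$\sum e^{-2r_{ij}/a}\sigma(\bar P)\le\frac{CN}{Tw_0\tau_{\rm m}}.\tag{13}$$

Define $L$ by $C_2L^{25}=T\ln w_0\tau_{\rm m}$ with a large constant $C_2$, and put

$$R=L^4,\qquad\Gamma=L^{2/5}.$$

We must prove the lower bound $-CNL^{-1/3}$. This is trivial for bounded $L$, so let $L$ be large. If $M<L^5$, we apply Lemma 3 to the whole sample. With Eq. (13) it gives $D(\bar P)\le CN/L$, and Eq. (5) completes the proof. From now on, $M\ge L^5$.

The window $\Omega_{\bf y}$ is the ball of radius $5R$ around ${\bf y}$. Integrals over ${\bf y}$ cover the windows meeting the sample, a volume of at most $CN$. Lemma 3 and Eq. (13) give

$$\int D_{\Omega_{\bf y}}(\bar P)\,d{\bf y}\le CN/L.\tag{14}$$

Draw $n$ from $\bar P$ and, independently, $n'$ from $\pi_{T'}$. A window is *good* if it lies inside the sample and both states satisfy

$$\int_\Omega|\nabla\Phi|^2\le\Gamma R^3,\qquad\sum_{i,j\in\Omega}n_i(1-n_j)(e_i-e_j)_+\le\Gamma R^6.\tag{15}$$

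A hop $i\to j$ gains more energy than $e_i-e_j$. So $\exp[\beta n_i(1-n_j)(e_i-e_j)_+]$ has mean at most 2 in any conditional Gibbs distribution on $\Omega$. By the entropy inequality, each term of the sum in Eq. (15) has mean at most $T(D_\Omega+\ln2)$. For $n'$, the bound is $T'\ln2$. Markov's inequality and Eq. (14) now give

$$\int{\rm Prob}(\Omega_{\bf y}\text{ is not good})\,d{\bf y}\le CN/\Gamma.\tag{16}$$

*Step 2: The potential in a good window.* Let $\eta,\zeta$ be fixed smooth functions of $({\bf x}-{\bf y})/R$ with values in $[0,1]$. We choose $\eta\not\equiv0$ supported within distance $R$ of ${\bf y}$. We choose $\zeta=1$ up to distance $3R$ and $\zeta=0$ beyond $4R$. Their values at the sites are $\eta_i,\zeta_i$.

If $\Delta\Psi=-4\pi\varrho$, integration by parts gives the standard localization formula

$$4\pi\int\eta^2\varrho\,\Psi=\int|\nabla(\eta\Psi)|^2-\int|\nabla\eta|^2\Psi^2\ \ge\ -\frac C{R^2}\int_{{\rm supp}\,\eta}\Psi^2,\tag{17}$$

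and likewise for $\zeta$.

By Poisson's equation and Eq. (15), both $\sum\eta_i^2\rho_i$ and $\sum\zeta_i^2\rho_i$ are $O(\sqrt\Gamma R^2)$. Hence at least $cR^3$ occupied and $cR^3$ empty sites lie within distance $R$ of ${\bf y}$. With the weights $p_i=\zeta_i^2/\sum\zeta_j^2$, we also have $\bar n=\sum p_in_i=K+O(\sqrt\Gamma/R)$.

Let $\nu_0$ be the mean of $\Phi$ over $\Omega$. Poincaré's inequality gives $\int_\Omega(\Phi-\nu_0)^2\le C\Gamma R^5$. Equation (17), applied with $\zeta$ to $\Phi-\nu_0$, then yields $\sum p_i\rho_i(e_i-\nu_0)\ge-C\Gamma$. Here, replacing $\zeta^2$ by its value at the center of each charge costs only $O(\sqrt\Gamma)$. Consequently,

$$\sum_{ij}p_ip_jn_i(1-n_j)(e_i-e_j)=\sum_ip_i\rho_i(e_i-\nu_0)-(\bar n-K)\sum_ip_i(e_i-\nu_0)\ge-C\Gamma .$$

Together with Eq. (15), this shows $\sum p_ip_jn_i(1-n_j)|e_i-e_j|\le C\Gamma$.

Let $\nu$ be the $p$-weighted mean of $e_j$ over the empty sites. Since $\bar n$ stays away from 0 and 1, the triangle inequality gives

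$$\sum_{|{\bf x}_i-{\bf y}|<3R}|e_i-\nu|\le C\Gamma R^3.\tag{18}$$

Write $\|g\|_p^p=R^{-3}\int_{|{\bf x}-{\bf y}|<2R}|g|^p$. Poincaré's inequality on unit cells turns Eq. (18) into $\|\Phi-\nu\|_1\le C\Gamma$. Sobolev's inequality gives $\|\Phi-\nu\|_6\le C\Gamma R$. By interpolation,

$$\|\Phi-\nu\|_2\le C\Gamma R^{3/5}.\tag{19}$$

The same statements hold for $n'$, with $e_i'$, $\Phi'$, and $\nu'$. We put $\delta\nu=\nu'-\nu$.

*Step 3: Exchange at fixed charge.* Consider a ball $A$ of Sec. III with center ${\bf y}_A$ in the support of $\eta$, and let $Q_A=\sum_{i\in A}w_i$. If the window is not good, we put $z=n$ and $z'=n'$.

If it is good, we obtain $z$ from $n+w_A$ by emptying $Q_A$ occupied sites, or by filling $-Q_A$ empty ones. They are drawn uniformly from the eligible sites outside $A$ within distance $R$ of ${\bf y}$. There are enough of them, since $|Q_A|\le CL^3$. We obtain $z'$ from $n'-w_A$ in the same way.

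The mean inverse distance of such a site from any other site is $O(1/R)$. Hence Eqs. (6) and (18) bound the mean of $\delta H=H(z)+H(z')-H(n)-H(n')$ over these draws by

$$-(X_A-Q_A\delta\nu)+C\Gamma|Q_A|.\tag{20}$$

We sum Eq. (20) with the weights $\alpha_A\eta^2({\bf y}_A)$.

For a radius $\ell\ge1$, $Q_A$ is the flux of $-\nabla(\Phi'-\Phi)/4\pi$ through the surface of $A$, up to the number of sites within distance 1/2 of that surface. Integration over the centers bounds the sum of $|Q_A|$ by $C\sqrt\Gamma R^3/\ell$. For $\ell<1$, this bound follows from $|Q_A|\le|A|$. The mean of $1/\ell$ is $4G(0)/3$, so

$$\sum_A\alpha_A\eta^2({\bf y}_A)|Q_A|\le C\sqrt\Gamma R^3/L.\tag{21}$$

Next, we write

$$X_A-Q_A\delta\nu=\sum_{i\in A}w_i\Big[\sum_{j\notin A}\frac{w_j}{r_{ij}}-\delta\nu\Big].$$

The modulus of the bracket is at most $|e_i'-\nu'|+|e_i-\nu|+CL^2$. Thus replacing $\eta^2({\bf y}_A)$ by $\eta_i^2$ costs at most $CR^3(\Gamma+L^2)L/R$. As in Eq. (7), the resulting sum equals

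$$\sum_i\eta_i^2w_i\,(\chi*\Psi)({\bf x}_i)-G(0)\sum_i\eta_i^2w_i^2,$$

where $\Psi+\delta\nu$ is the potential of the density $\varrho=\sum_iw_i\chi(\cdot-{\bf x}_i)$.

We have $\Psi=\chi*(\Phi'-\Phi)-\delta\nu+O(1)$. So $\Psi$ obeys the $L^1$ and $L^2$ bounds of Step 2 within distance $R+L/2$ of ${\bf y}$. The first term therefore equals $\int\eta^2\varrho\Psi$ up to $CR^3\Gamma L/R$. By Eqs. (17) and (19), this integral is at least $-CR^3\Gamma^2R^{-4/5}$.

Collecting terms, the weighted sum of Eq. (20) is at most

$$CR^3\Big[\frac{\Gamma^{3/2}}L+\frac{(\Gamma+L^2)L}R+\frac{\Gamma^2}{R^{4/5}}+\frac1L\Big]\le CR^3L^{-2/5}.\tag{22}$$

*Step 4: Entropy balance.* The states $z$ and $z'$ have the correct electron number, and $z=n$ outside the window. By Eq. (4) and the minimality of $F(T')$,

$$\langle\delta H\rangle+TD_\Omega(\bar P)\ge T[S(z)-S(n)]+T'[S(z')-S(n')].\tag{23}$$

Let $Z$ be the set of sites where $z$ differs from $n+w_A$. Then $S(z)\ge S(n+w_A)-S(Z)$. A random subset of $m$ sites satisfies $S(Z)\le\lambda\langle|Z|\rangle+me^{-\lambda}$ for every $\lambda>0$. We use this with $m=CR^3$ and $\lambda=2\ln m$. Here $|Z|=|Q_A|$ in good windows, and $|Z|\le|A|$ otherwise. The same applies to $z'$.

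We integrate Eq. (23) over the nonempty balls and over ${\bf y}$, with the weight $\alpha_A\eta^2({\bf y}_A)\,d{\bf y}/\!\int\eta^2$. The ${\bf y}$ integral of this weight is $\alpha_A$.

By Eqs. (14) and (22), the left side is at most $CNL^{-2/5}$. By Eqs. (16) and (21), the terms $S(Z)$ sum to at most $CNL^{-2/5}\ln L$. Equation (9), and the same inequality with $n$ and $n'$ interchanged, bound the rest of the right side from below by $(T-T')[S(n')-S(n)]$. Since $L^{-2/5}\ln L\le CL^{-1/3}$, the theorem follows. $\square$

## VI. Non-ergodic specific heat

First, we explain why the cluster estimate of Ref. [1] cannot be carried over to large $N$. By Eq. (5) of that work, two states are connected only if both have equilibrium probability above $\tau_0/\tau_{\rm m}$, where $\tau_0=1/w_0$. The energies within a cluster thus differ by less than $T\ln(\tau_{\rm m}/\tau_0)$, and its specific heat is at most

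$$\frac{\ln^2(\tau_{\rm m}/\tau_0)}{4N}.$$

At fixed $\tau_{\rm m}$, this vanishes as $N\to\infty$. The size independence observed in Ref. [1] therefore cannot persist for that estimate.

We define the quotient directly from the dynamics instead. The sample is equilibrated at $T_0\in[T/2,2T]$, the bath is switched to $T\neq T_0$, and the energy is averaged over the measurement:

$$q(\tau_{\rm m})=\frac{U(\bar P)-U(T_0)}{U(T)-U(T_0)}.$$

Two equilibrium quantities enter our bound:

$$\bar c=\frac{U(T)-U(T_0)}{N(T-T_0)},\qquad c^*=\max\Big\{1,\ \sup_{T/2\le T'\le2T}\frac{T\,[S(T')-S(T)]}{N(T'-T)}\Big\}.$$

The supremum is at most twice the largest equilibrium specific heat in this interval. Moreover, $S(T)$ is monotone and at most $N\ln2$. By the Hardy–Littlewood maximal inequality, $c^*>\lambda>1$ can hold only on a fraction $C/\lambda$ of any interval $[T_1,2T_1]$, whatever the sample.

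We put

$$\varepsilon=C\,(T\ln\gamma\tau_{\rm m})^{-1/(d-1)}\quad{\rm (R)},\qquad\varepsilon=C\,(T\ln w_0\tau_{\rm m})^{-1/75}\quad{\rm (I)}.$$

**Theorem 4.** *Let $\tau_{\rm m}$ be so large that $\varepsilon\le T/4$. Then, for every $N$ and every realization of the disorder,*

$$|q(\tau_{\rm m})-1|\le\frac{3\sqrt{Tc^*\varepsilon}}{\bar c\,|T-T_0|}+\begin{cases}0&{\rm (R)},\\[2pt] |T-T_0|/\min(T,T_0)&{\rm (I)}.\end{cases}$$

*Proof.* Since $\pi_{T_0}$ minimizes $F_{T_0}$,

$$TD(P_0)\le(T-T_0)[S(T)-S(T_0)]\le N.\tag{24}$$

In case (R), the time average of Eq. (12) with $\Theta=\sqrt{\gamma\tau_{\rm m}}$ and the convexity of $D$ give $TD(\bar P)\le\varepsilon N$. Thus Eq. (5) in case (R), and Theorem 3 in case (I), yield

$$(T'-T)[S(T')-S(\bar P)]\ge-\varepsilon N .$$

Choosing $T'=T\pm\sqrt{\varepsilon T/c^*}$, we obtain

$$T\,|S(\bar P)-S(T)|\le2N\sqrt{Tc^*\varepsilon}.$$

Now we use

$$U(\bar P)-U(T)=T[S(\bar P)-S(T)]+TD(\bar P).$$

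In case (R), the last term is at most $\varepsilon N\le N\sqrt{Tc^*\varepsilon}$. In case (I), it is at most $TD(P_0)$. We bound this by Eq. (24) and by $|U(T)-U(T_0)|\ge\min(T,T_0)\,|S(T)-S(T_0)|$. Division by $|U(T)-U(T_0)|$ completes the proof. $\square$

The extra term in case (I) allows for energy stored as space charge. This energy is of second order in the temperature step, so it does not affect the specific heat for small steps.

Since $\bar c\le2c^*$, the absolute error $\bar c\,|q-1|$ of the measured specific heat depends on the sample only through $c^*$. It can be made arbitrarily small by choosing first a small step and then a long duration, both independently of $N$.

## VII. Conclusions

We have bounded non-ergodic effects in the Coulomb glass uniformly in the size of the sample. The results are as follows.

(i) With a reservoir, the excess free energy per site decays at least as fast as $(T\ln t)^{-1/(d-1)}$ for every realization of the disorder. No larger exponent is valid for all samples and temperatures.

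(ii) With a reservoir, the relaxation time of a sample of diameter $L$ is at most $\gamma^{-1}\exp(CL^{d-1}/T)$, despite the long range of the interaction.

(iii) In the isolated three-dimensional lattice model, one-electron hops suffice to bring the entropy per site close to equilibrium within a size-independent time.

(iv) Wherever the equilibrium specific heat is bounded, no part of it remains frozen forever in a small temperature step, even if the thermodynamic limit is taken first.

These statements have limits. They concern a finite step, and do not cover strict linear response, where the step tends to zero before $\tau_{\rm m}$ grows. Theorem 2 uses a specially chosen potential, so typical samples may relax faster. For isolated samples, we have treated only the lattice model in $d=3$, and have not optimized the exponent 1/75. Finally, the constants have not been evaluated, so the bounds give no numerical prediction for the times simulated in Ref. [1].
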